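# Hochschild cohomology and string topology of arbitrary closed orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a closed orbifold, or the quotient of a closed manifold by a compact Lie group, be presented as $[M/G]$, where $M$ is connected and $G$ is any Lie group, possibly infinite and discrete. We construct a ring homomorphism from its string topology to the Hochschild cohomology of a smash product of $G$ with the cochains of $M$. In the orientable case, with integer coefficients, it is an isomorphism if and only if $\pi_1G\to\pi_1M$ is onto. Every closed orbifold has such a presentation. The smash product is the ordinary one when $M$ has finite type. In general we enlarge it by infinite matrices, and we show that the ordinary one can fail.

## 1. Introduction

String topology deals with the products that intersection theory on a closed manifold $M$ induces on the homology of the free loop space $LM$.

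The loop product was found by Chas and Sullivan [CS]. Cohen and Jones [CJ1] obtained it from a multiplication on the Thom spectrum $LM^{-TM}$. For simply connected $M$ they identified the resulting ring with the Hochschild cohomology $HH^*(C^*(M))$.

Lupercio, Uribe and Xicoténcatl [LUX] extended the loop product, with rational coefficients, to quotients by finite groups. Ángel, Backelin and Uribe defined an integral version $H^{\rm pro}_*$ as an inverse limit over finite dimensional approximations of $M\times_GEG$. Their main theorem [ABU, Theorem 5.3] is a ring isomorphism
$$H^{\rm pro}_{-*}([M/G])\cong HH^*(C^*(M)\#G)\tag{1.1}$$
for an orientation preserving action of a finite group on a closed simply connected manifold. They also showed that the right hand side can change with the presentation of the orbifold. At the end of [ABU, §7] they left open how to obtain string topology from Hochschild cohomology when no presentation of this kind exists. That case includes all orbifolds with infinite fundamental group and all orbifolds not covered by a manifold.

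Two extreme cases are understood. For a closed manifold one can use the chains on the based loop space, by work of Klein [Kl] and Malm [Ma]; see also Vaintrob [Va] for aspherical manifolds. For $[*/G]$ with $G$ compact and connected, Gruher and Westerland [GW] identified the string topology ring over a field with $HH^*(C_*(G))$ and with $HH^*(C^*(BG))$.

Does a formula like (1.1) hold for every closed orbifold? And for which presentations does it hold? We answer both questions.

Let $\mathfrak X=[M/G]$, with $M$ connected and $G$ a Lie group. Neither $M$ nor $G$ need be compact. We define a dg algebra $C^*(M)\widehat\#G$ of infinite matrices, which has the same Hochschild cohomology as $C^*(M)\#G$ when $M$ has finite type. We then construct a ring homomorphism
$$\rho:\mathbb H_{-*}(\mathfrak X)\longrightarrow HH^*(C^*(M)\widehat\#G)$$
from the string topology ring, with coefficients in any commutative ring $k$. Put $N=\operatorname{coker}(\pi_1G\to\pi_1M)$. The main theorem (Theorem 5.1) says that $\rho$ is an isomorphism if
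$$N\text{ is trivial, or }N\text{ is a finite }p\text{-group and }p\text{ is nilpotent in }k.\tag{$*$}$$
It also says that $(*)$ is necessary when $\mathfrak X$ is orientable and $k$ is countable or a field.

Every closed orbifold has a presentation with $N$ trivial (Corollary 6.1). For finite groups we prove the converse of (1.1): if $M$ is not simply connected, the two sides are not even isomorphic as graded groups (Theorem 6.2). For infinite groups the ordinary smash product can give the wrong answer, even when $M$ is simply connected (Proposition 7.1).

The ring $\mathbb H_*$ is defined by taking the inverse limit before passing to homology. It equals $H^{\rm pro}_*$ for manifolds, for aspherical orbifolds, for all orbifolds over $\mathbb Q$, and for all orbifolds with finite fundamental group over $\mathbb Z$. In particular the main theorem contains (1.1). In general $H^{\rm pro}_*$ is the quotient of $\mathbb H_*$ by a $\lim^1$ term, which we do not claim is always zero. We do not consider the Batalin–Vilkovisky operator.

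We compare Hochschild cohomologies through a bimodule and its double centralizer. This is the method of Keller [Ke], used in string topology by Blumberg and Mandell [BM]; see also [FMT]. Double centralizers are related to completions in [BL, DGI], and the role of $p$-groups is familiar from Dwyer's theorem on the Eilenberg–Moore spectral sequence [Dw]. Two further ideas are needed here. Taking infinitely many copies of the bimodule removes the finiteness hypotheses. The trace of the group ring of $\pi_1(\mathfrak X)$ then detects whether the completion changes Hochschild cohomology.

Section 2 defines the smash products and Section 3 the string topology ring. Section 4 computes the double centralizer, and Section 5 proves the main theorem. Applications are in Section 6 and the counterexample is in Section 7. The Appendix collects three standard algebraic facts.

## 2. The smash product of a Lie group and a cochain algebra

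Throughout, $k$ is a nonzero commutative ring, and singular chains are normalized with coefficients in $k$. We grade homologically and write $H^j=H_{-j}$. A complex is *$r$-connective* if it has no homology below degree $r$, and *connective* if it is $0$-connective. A space has *finite type* if each of its integral homology groups is finitely generated. For a dg algebra $A$ we put $A^e=A\otimes^L_kA^{op}$ and $HH^*(A)=\operatorname{Ext}^*_{A^e}(A,A)$. In the setting of (1.1) this agrees with the definition by the bar complex (Lemma 8.1).

Let $G$ be a second countable Lie group acting on the right on a space $M$. The Eilenberg–Zilber map makes $C_*(G)$ a dg algebra and $C_*(M)$ a right module over it. Write $c\mapsto c'\otimes c''$ for the Alexander–Whitney coproduct, with summation understood. The Eilenberg–Zilber map is a map of coalgebras [EM, §17], so
$$(ch)'\otimes(ch)''=\pm\, c'h'\otimes c''h''\qquad(c\in C_*(M),\ h\in C_*(G)).\tag{2.1}$$
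All signs are given by the Koszul rule.

**Definition 2.1.** The *smash product* $C^*(M)\#G$ is $C^*(M)\otimes C_*(G)$ with the product
$$(a\otimes g)(b\otimes h)=\pm\,(a\cup g'(b))\otimes g''h,\qquad\text{where } g(b)(c)=\pm\, b(cg).$$
For a nonempty set $I$, let
$$\mathcal A_I=\operatorname{Hom}_k\big(C_*(M)^{(I)},C_*(G)^{(I)}\big),$$
where $(I)$ denotes a direct sum. A homogeneous element is a matrix of maps $\phi_{ij}:C_*(M)\to C_*(G)$ of a common degree such that, for fixed $i$ and $c$, almost all $\phi_{ij}(c)$ vanish. The product is
$$(\phi\psi)_{ij}(c)=\sum_l\pm\,\phi_{il}(c')''\;\psi_{lj}\big(c''\,\phi_{il}(c')'\big).$$
The *stable smash product* is $C^*(M)\widehat\#G=\mathcal A_{\mathbb N}$. We write $\mathcal A_1$ when $I$ is a point.

For discrete $G$ the first algebra is that of [ABU]. The algebra $\mathcal A_1$ is a dg version of Koppinen's smash product [Ko].

**Lemma 2.2.** *$\mathcal A_I$ is a unital dg algebra. For every $G$-map $r:Y\to M$, the formula*
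$$(y\cdot\phi)_j=\sum_i\pm\, y_i''\,\phi_{ij}(r_*y_i')$$
*makes $C_*(Y)^{(I)}$ a right dg module over $\mathcal A_I$, naturally in $(Y,r)$.*

*Proof.* The product and the action are built from chain maps, so they satisfy the Leibniz rule. We omit matrix indices and put $h=\phi(r_*y')$. Coassociativity and (2.1) give
$$(y\cdot\phi)\cdot\psi=\pm\, y'''h''\,\psi\big((r_*y'')h'\big)=y\cdot(\phi\psi).$$
The diagonal matrix with entries $c\mapsto\varepsilon(c)1$, where $\varepsilon$ is the augmentation, acts as the identity.

Given a map $s:Z\to M$, take $Y=Z\times G$ and $r(z,g)=s(z)g$. Let $\iota(z)=(z,1)$ and $\mathrm{pr}(z,g)=g$. Then
$$\mathrm{pr}_*\big((\iota_*c)\cdot\phi\big)=\pm\,\phi(s_*c).\tag{2.2}$$
For $s=\mathrm{id}_M$ this shows that $\phi$ is determined by its action. Associativity and the unit axiom follow. ∎

**Lemma 2.3.** *If $M$ has finite type, the canonical map $C^*(M)\#G\to\mathcal A_1$ is a quasi-isomorphism of dg algebras.*

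*Proof.* The two product formulas agree on tensors. The complex $C_*(M)$ is chain homotopy equivalent to a complex of finitely generated free modules, and $C_*(G)$ to a bounded complex of free modules. For two such complexes $C$ and $D$, the map $\operatorname{Hom}(C,k)\otimes D\to\operatorname{Hom}(C,D)$ is an isomorphism. ∎

## 3. String topology for quotient stacks

In this section we express the string topology ring as cohomology with local coefficients.

By a *closed quotient* we mean a stack $\mathfrak X=[P/U]$, where $U$ is a compact connected Lie group acting smoothly on a closed connected manifold $P$. We call $\mathfrak X$ *orientable* if $P$ is; for orbifolds this is the usual notion. We put
$$X=P\times_UEU,\qquad \pi=\pi_1X.$$
If $G$ is compact and $M$ is a closed connected smooth $G$-manifold, then $[M/G]$ is a closed quotient: embed $G$ in a unitary group $U$ and take $P=M\times_GU$. By a theorem of Pardon [Pa, Corollary 1.3], every closed connected smooth orbifold, effective or not, has the form $[P/U(n)]$.

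From now on we work in derived $\infty$-categories, so limits and tensor products of modules are derived. A *local system* on a space $Y$ is a functor $Q:Y\to D(k)$. Its colimit and limit are $C_*(Y;Q)$ and $C^*(Y;Q)$. A map $f$ of spaces gives adjoint functors $f_!\dashv f^*\dashv f_*$, which satisfy base change for homotopy pullback squares.

### 3.1. The string topology ring

Write $EU$ as the union of closed free $U$-manifolds $EU_n$ whose connectivity tends to infinity, and put $X_n=P\times_UEU_n$. The restriction $\Lambda_n\to X_n$ of $LX\to X$ is a fibrewise monoid, if we use Moore loops. By [GS], the Thom spectra $\Lambda_n^{-TX_n}$ form a tower of ring spectra under Pontryagin–Thom maps. Put
$$H^{\rm pro}_*(\mathfrak X)=\lim_nH_*(\Lambda_n^{-TX_n}).$$
For $\mathfrak X=[M/G]$ with $G$ finite, this is the ring of [ABU]. Indeed, lifting a loop to $M\times EU$ and projecting it to $M$ gives a multiplicative fibrewise equivalence from $\Lambda_n$ to the space $P_GM\times_GEU_n$ used there.

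Let $\mathcal R$ be the local system of algebras $x\mapsto C_*(\Omega_xX)$. Poincaré duality with coefficients in a fibred spectrum gives
$$H_*(\Lambda_n^{-TX_n})\cong H^{-*}(X_n;\mathcal R).$$
This isomorphism takes Pontryagin–Thom maps to restrictions and the loop product to the cup product. See [CK, §4] and [CJ2, Theorem 10 and the discussion following it].

**Definition 3.1.** The *string topology ring* of $\mathfrak X$ is $\mathbb H_*(\mathfrak X)=H^{-*}(X;\mathcal R)$.

**Proposition 3.2.** *Restriction is a surjective ring homomorphism $\mathbb H_*(\mathfrak X)\to H_*^{\rm pro}(\mathfrak X)$ with kernel $\lim^1_nH^{-*-1}(X_n;\mathcal R)$.*

(a) *If $\mathfrak X$ is an orbifold, the kernel is killed by a product $e$ of orders of isotropy groups.*

(b) *The kernel is zero if $X$ is aspherical. It is also zero if $\pi$ is finite and either $k$ is a field, or $k=\mathbb Z$ and $\mathfrak X$ is an orbifold.*

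*Proof.* The first assertion is the Milnor sequence.

(a) Put $T_n=H^*(X,X_n;\mathcal R)$. The manifold $P$ is a finite $U$-CW complex. A cell with isotropy group $F$ contributes to the tower $(T_n)$ a shift of the tower $H^*(EU/F,EU_n/F;\mathcal R)$. By the transfer, multiplication by $|F|$ on this tower factors through $H^*(EU,EU_n;\mathcal R)$. The last tower is pro-zero, because the coefficients are constant on $EU$ and $EU_n\to EU_m$ is null-homotopic for $m\gg n$.

Let $e$ be the product of the numbers $|F|$ over all cells. By induction on the cells, $e$ kills the image of $T_m\to T_n$ for $m\gg n$. An element of the kernel comes from every $T_m$, so $e$ kills it.

(b) If $X$ is aspherical, each tower $H^j(X_n;\mathcal R)$ is eventually constant. If $\pi$ is finite, then $\Omega X$ has finite type by Serre's theorem. So $H^j(X_n;\mathcal R)$ is finitely generated, and over a field the Mittag-Leffler condition follows.

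In the remaining case fix $j$ and $n$. Let $B_m$ and $B_\infty$ be the images of $H^j(X_m;\mathcal R)$ and $H^j(X;\mathcal R)$ in $H^j(X_n;\mathcal R)$. The connecting map embeds $B_m/B_\infty$ in the image of $T_m\to T_n$. For large $m$ this quotient is therefore finitely generated and killed by $e$, hence finite. Thus the groups $B_m$ stabilize. ∎

### 3.2. Bimodules over the based loop space

Put $R=C_*(\Omega X)$. Local systems on $X$ are the same as left $R$-modules. Local systems on $X\times X$ are the same as $R$-bimodules, with $R$ corresponding to $\Delta_!k$ for the diagonal $\Delta$. When we use a bimodule $Q$ as coefficients on $X$, we mean $\Delta^*Q$. Adjunction gives
$$\operatorname{RHom}_{R^e}(R,Q)\simeq C^*(X;Q).\tag{3.1}$$
If $Q$ is connective, then $H_0(X;Q)=(H_0Q)_\pi$, the coinvariants for conjugation.

For $Q=R$, (3.1) gives a ring isomorphism
$$HH^*(R)\cong\mathbb H_{-*}(\mathfrak X),\tag{3.2}$$
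as in [Kl, Ma]. To see this, regard $\Delta_!k$ as the functor $x\mapsto x_!k$ from $X$ to local systems on $X$. Since $X$ is an $\infty$-groupoid, the endomorphism algebra of this functor is the limit over $X$ of the algebras $\operatorname{End}(x_!k)\simeq C_*(\Omega_xX)$. The order of composition does not matter, because $HH^*(R)$ is graded commutative.

The space $X$ need not satisfy Poincaré duality. The next lemma, in the spirit of [DGI], takes its place.

**Lemma 3.3.** *Let $\mathfrak X$ be orientable and let $Q$ be any local system on $X$. If $C^*(X;Q)\simeq0$, then $C_*(X;Q)\simeq0$.*

*Proof.* Consider the fibration $\beta:X\to BU$ with fibre $P$. The $C_*(U)$-module $\beta_*Q$ has underlying complex $C^*(P;Q)$, and by hypothesis $\operatorname{RHom}_{C_*(U)}(k,\beta_*Q)\simeq0$.

Since $U$ is compact and connected, the module $C_*(U;\mathbb Z)$ has a finite Postnikov tower whose layers are finitely generated abelian groups with trivial action. Tensoring with $k$ shows that the free module $C_*(U)$ lies in the thick subcategory generated by $k$. Hence
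$$C^*(P;Q)\simeq\operatorname{RHom}_{C_*(U)}(C_*(U),\beta_*Q)\simeq0.$$
Poincaré duality on $P$ gives $C_*(P;Q)\simeq0$. Thus $\beta_!Q\simeq0$, and $C_*(X;Q)\simeq C_*(BU;\beta_!Q)\simeq0$. ∎

## 4. Modules over the smash product

In this section we realize $\mathcal A_I$ as the endomorphism algebra of a local system and compute the double centralizer.

A *presentation* of $\mathfrak X$ consists of a Lie group $G$, a path connected $G$-space $M$, and a weak equivalence $M\times_GEG\simeq X$. An equivalence of stacks $[M/G]\simeq\mathfrak X$ with $M$ connected gives one. The homotopy groups of $M$ are countable, so its integral homology is countable too.

Fix a presentation and identify $X$ with $M\times_GEG$. Let $\mathcal A=\mathcal A_I$, where **either $I=\mathbb N$, or $I$ is a point and $M$ has finite type.**

Let $q:E=M\times EG\to X$ be the principal bundle and $r:E\to M$ the projection. Let $f:X\to BG$ be the classifying map and $b:*\to BG$ the base point. The map $f$ induces an algebra map
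$$R\longrightarrow S=C_*(\Omega BG).$$
By base change, $S$ as a left $R$-module is $f^*b_!k\simeq q_!k$. Put $V=S^{(I)}$.

### 4.1. The centralizer

**Proposition 4.1.** *The module $V$ is an $R$–$\mathcal A$-bimodule, and the action map $\mathcal A\to\operatorname{RHom}_R(V,V)$ is an equivalence.*

*Proof.* We describe local systems on a space as functors on its category of singular simplices that take all morphisms to quasi-isomorphisms. Then $V$ is the functor
$$(\sigma:\Delta^n\to X)\longmapsto C_*(\sigma^*E)^{(I)}.$$
Each $\sigma^*E$ is a $G$-space over $M$. By Lemma 2.2 this functor takes values in right $\mathcal A$-modules, which gives the bimodule structure.

A simplex $\tau:\Delta^n\to E$ trivializes $(q\tau)^*E$ as $\Delta^n\times G$, naturally in $\tau$. The inclusions $\Delta^n\times1\subset\Delta^n\times G$ represent the unit $k^{(I)}\to q^*V$. The projections to $G$ identify $q^*V$ with the constant system $C_*(G)^{(I)}$. By adjunction, composing with these two maps is an equivalence
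$$\operatorname{RHom}_R(V,V)\simeq\operatorname{RHom}_k\big(\operatorname{hocolim}_\tau C_*(\Delta^n)^{(I)},\,C_*(G)^{(I)}\big).$$
The maps $(r\tau)_*$ identify the homotopy colimit with $C_*(M)^{(I)}$, so the right hand side is the complex $\mathcal A$. By (2.2) with $s=r\tau$, the action of $\phi\in\mathcal A$ corresponds to $\phi$ itself. ∎

### 4.2. The double centralizer

For a left $R$-module $L$ put
$$L^\dagger=\operatorname{RHom}_R(L,V),\qquad\widehat L=\operatorname{RHom}_{\mathcal A^{op}}(L^\dagger,V).$$
Evaluation is a natural map $\eta_L:L\to\widehat L$, and it is a map of bimodules when $L$ is a bimodule. Call $L$ *reflexive* if $\eta_L$ is an equivalence. The reflexive modules form a thick subcategory, which contains $V$ by Proposition 4.1.

**Lemma 4.2.** *Let $L_0\leftarrow L_1\leftarrow\cdots$ be a tower of modules or of bimodules. Suppose that its maps have reflexive cones and that $\operatorname{colim}_nH_*(L_n^\dagger)=0$. Then there is an exact triangle*
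$$\lim_nL_n\longrightarrow L_0\xrightarrow{\ \eta\ }\widehat{L_0}.$$

*Proof.* By the first hypothesis, the fibres of the maps $\eta_{L_n}$ form a tower of equivalences. By the second,
$$\lim_n\widehat{L_n}\simeq\operatorname{RHom}_{\mathcal A^{op}}(\operatorname{colim}_nL_n^\dagger,V)\simeq0.$$
Take the limit of the triangles $\operatorname{fib}(\eta_{L_n})\to L_n\to\widehat{L_n}$. ∎

The next lemma is where the infinite matrices are used.

**Lemma 4.3.** *Let $C$ be a connective complex of free abelian groups with countable homology. If $I$ is a point, assume that each $H_j(C)$ is finitely generated. Then $S\otimes_{\mathbb Z}C$ is reflexive.*

*Proof.* Write $C\simeq\bigoplus_{j\ge0}C(j)$, where $C(j)$ is a two-term free resolution of $H_j(C)$ in degrees $j+1$ and $j$. We may take its terms to have countable rank, and finite rank if $I$ is a point. In both cases $S\otimes C(j)$ lies in the thick subcategory generated by $V$.

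Put $L_n=S\otimes\bigoplus_{j\ge n}C(j)$. This module is $n$-connective, so $\lim L_n\simeq0$. The algebra $R$ is connective and $V$ has no homology above degree $\dim G$. Hence $L_n^\dagger$ has no homology above degree $\dim G-n$. Now apply Lemma 4.2. ∎

Let $J$ be the fibre of the bimodule map $R\to S$. Put $J^0=R$ and $J^{n+1}=J\otimes_RJ^n$. The map $J\to R$ induces maps $J^{n+1}\to J^n$, and these form the Adams tower of $R\to S$, as in [Bo]. Put
$$J^\infty=\lim_nJ^n,\qquad W=\Sigma^{-1}\widetilde C_*(M;\mathbb Z).$$
The complex $W$ is connective because $M$ is connected.

**Lemma 4.4.** *As a left module, the cone of $J^{n+1}\to J^n$ is $S\otimes_{\mathbb Z}W^{\otimes n}$. The map $(J^n)^\dagger\to(J^{n+1})^\dagger$ is zero on homology.*

*Proof.* Let the $S$-bimodule $K$ be the fibre of the multiplication $\mu:S\otimes_RS\to S$. As left $S$-modules,
$$S\otimes_RS\simeq f_!q_!k\simeq b_!C_*(M)\simeq S\otimes C_*(M),$$
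and $\mu$ corresponds to the augmentation. So $\Sigma^{-1}K\simeq S\otimes_{\mathbb Z}W$ as a left $S$-module.

In the triangle of $S$–$R$-bimodules
$$S\otimes_RJ\longrightarrow S\longrightarrow S\otimes_RS$$
the second map is a section of $\mu$. Hence the first map is null, and $S\otimes_RJ\simeq\Sigma^{-1}K$. It follows that
$$S\otimes_RJ^{n+1}\simeq\Sigma^{-1}K\otimes_S(S\otimes_RJ^n).$$
By induction $S\otimes_RJ^n\simeq S\otimes_{\mathbb Z}W^{\otimes n}$, and this is the cone in question.

It also follows that $S\otimes_RJ^{n+1}\to S\otimes_RJ^n$ is null as a map of $S$-modules. Since $L^\dagger\simeq\operatorname{RHom}_S(S\otimes_RL,S^{(I)})$ as a complex, naturally in $L$, the second assertion holds. ∎

Lemmas 4.3 and 4.4 allow us to apply Lemma 4.2 to the tower $(J^n)$. Writing $R/J^n$ for the cone of $J^n\to R$, we obtain:

**Theorem 4.5.** *There is an exact triangle of $R$-bimodules*
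$$J^\infty\longrightarrow R\longrightarrow\widehat R=\operatorname{RHom}_{\mathcal A^{op}}(V,V).$$
*Equivalently, $\widehat R\simeq\lim_nR/J^n$.*

## 5. The Hochschild cohomology of the smash product

The functors $-\otimes_RV$ and $V\otimes_{\mathcal A}-$ induce ring homomorphisms
$$HH^*(R)\xrightarrow{\ \alpha\ }\operatorname{Ext}^*_{R\otimes\mathcal A^{op}}(V,V)\xleftarrow{\ \alpha'\ }HH^*(\mathcal A).$$
By adjunction, the middle term is $\operatorname{Ext}^*_{\mathcal A^e}(\mathcal A,\operatorname{RHom}_R(V,V))$, and $\alpha'$ is induced by the action map. So $\alpha'$ is an isomorphism by Proposition 4.1. Using (3.2), define
$$\rho=(\alpha')^{-1}\alpha:\ \mathbb H_{-*}(\mathfrak X)\longrightarrow HH^*(\mathcal A).$$

The middle term is also $\operatorname{Ext}^*_{R^e}(R,\widehat R)$, with $\alpha$ induced by $\eta_R$. By (3.1) and Theorem 4.5 we get
$$HH^*(\mathcal A)\cong H^*\big(X;\lim_nR/J^n\big),\tag{5.1}$$
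$$\rho\text{ is an isomorphism}\iff C^*(X;J^\infty)\simeq0.\tag{5.2}$$
If $M$ has finite type, Lemma 2.3 lets us replace $\mathcal A_1$ by $C^*(M)\#G$.

**Theorem 5.1.** *Let $\mathfrak X$ be a closed connected orbifold, or any closed quotient. Let $(M,G)$ be a presentation and put $N=\operatorname{coker}(\pi_1G\to\pi_1M)$.*

(a) *Suppose that $N$ is trivial, or that $N$ is a finite $p$-group and $p$ is nilpotent in $k$. Then*
$$\rho:\mathbb H_{-*}(\mathfrak X)\longrightarrow HH^*(C^*(M)\widehat\#G)$$
*is an isomorphism of graded rings.*

(b) *Suppose that $\mathfrak X$ is orientable and that $k$ is countable or a field. If $\rho$ is an isomorphism, then $N$ satisfies the condition in* (a).

*If $M$ has finite type, both statements also hold with $C^*(M)\#G$ in place of $C^*(M)\widehat\#G$.*

*Proof.* The homotopy sequence of $M\to X\to BG$ gives an extension
$$1\to N\to\pi\to\pi_0G\to1.$$
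Thus $H_0R=k\pi\to H_0S=k[\pi/N]$ is onto, and every $J^n$ is connective. Let $\mathfrak a$ be the kernel of this map. Since $H_0(J^n)$ is the $n$-th tensor power of $H_0J$ over $k\pi$, its image in $k\pi$ is $\mathfrak a^n$. By Lemma 8.2, the condition on $N$ holds if and only if $\mathfrak a$ is nilpotent.

(a) Suppose that $\mathfrak a^m=0$. The bimodule map $u:J^m\to R$ is zero on $H_0$ and has connective source. Its composite with $R\to H_0R$ is therefore null, so $u$ factors through the $1$-connective cover $\tau_{\ge1}R$.

The map $J^{ms+n}\to J^n$ in the tower is $u^{\otimes s}\otimes1$. It thus factors through
$$(\tau_{\ge1}R)^{\otimes_Rs}\otimes_RJ^n,$$
which is $s$-connective. So the tower $H_j(J^n)$ is pro-zero for every $j$. Hence $J^\infty\simeq0$, and (5.2) applies.

(b) By (5.2) and Lemma 3.3 we have $C_*(X;J^\infty)\simeq0$. We claim that
$$C_*(X;J^\infty)\longrightarrow\lim_nC_*(X;J^n)$$
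is an equivalence. This holds with the finite complex $X_m$ in place of $X$. All the coefficient systems are $(-1)$-connective, and the connectivity of $(X,X_m)$ tends to infinity. So in any given degree, replacing $X$ by $X_m$ with $m$ large changes the homology of neither side. This proves the claim.

The Milnor sequence now shows that both $\lim$ and $\lim^1$ vanish on the tower
$$H_0(X;J^n)=(H_0J^n)_\pi.$$
The group $\pi$ is countable, and $H_0J$ is an extension of $\mathfrak a$ by a quotient of $H_1(G;k)$. So the terms of this tower are countably generated over $k$. By Lemma 8.3 the tower is pro-zero. In particular, for some $n$ the image of $\mathfrak a^n$ in $(k\pi)_\pi$ is zero.

Let $\operatorname{tr}:k\pi\to k$ take the coefficient of the identity. It factors through $(k\pi)_\pi$, so it vanishes on the ideal $\mathfrak a^n$. For $x\in\mathfrak a^n$ and $\gamma\in\pi$, the coefficient of $\gamma$ in $x$ is $\operatorname{tr}(x\gamma^{-1})=0$. Therefore $\mathfrak a^n=0$.

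Both arguments apply to either choice of $I$, which gives the last assertion. ∎

## 6. Applications

### 6.1. Arbitrary closed orbifolds

**Corollary 6.1.** *Every closed connected orbifold $\mathfrak X$, and more generally every closed quotient, is equivalent to $[M/G]$ for a proper action of a Lie group $G$ on a simply connected manifold $M$. For every such presentation and every $k$ there is a ring isomorphism*
$$\mathbb H_{-*}(\mathfrak X)\cong HH^*(C^*(M)\widehat\#G).$$
*If $\mathfrak X$ is an orbifold with finite fundamental group, then $M$ and $G$ can be chosen compact, and with integer coefficients*
$$H^{\rm pro}_{-*}(\mathfrak X)\cong HH^*(C^*(M)\#G).$$

*Proof.* Write $\mathfrak X=[P/U]$. By inducing along an embedding of $U$, we may assume that $U$ is a special unitary group. Then $\pi_1P=\pi$. Let $M$ be the universal cover of $P$. Let $G$ be the group of pairs consisting of an element of $U$ and a lift of its action to $M$. This is a Lie group covering $U$ with kernel $\pi$. It acts properly on $M$, and $[M/G]\simeq[P/U]$. If $\pi$ is finite, then $M$ and $G$ are compact. Apply Theorem 5.1 and Proposition 3.2. ∎

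If the universal cover of an orbifold is a manifold, we can instead take that cover for $M$ and the discrete group $\pi$ for $G$. For example, every closed connected manifold $Y$ satisfies
$$H_{-*}(LY^{-TY})\cong HH^*\big(C^*(\widetilde Y)\widehat\#\pi_1Y\big).$$
The case of finite $\pi_1Y$ is in [ABU, §6.3].

Weighted projective spaces are in general not covered by manifolds. For $n\ge1$ and any positive weights we obtain, over $\mathbb Z$,
$$H^{\rm pro}_{-*}([S^{2n+1}/S^1])\cong HH^*(C^*(S^{2n+1})\#S^1).$$

### 6.2. Finite groups

When $\dim G>0$, Theorem 5.1 applies over $\mathbb Z$ to some manifolds that are not simply connected, such as $M=SO(3)$ with $G=SO(2)$. For finite groups this cannot happen, whichever map is used.

**Theorem 6.2.** *Let a finite group $G$ act smoothly on a closed connected oriented manifold $M$, preserving the orientation, and let $k=\mathbb Z$. The following are equivalent:*

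1. *$M$ is simply connected;*
2. *$H^{\rm pro}_{-*}([M/G])\cong HH^*(C^*(M)\#G)$ as graded rings;*
3. *$H^{\rm pro}_{-*}([M/G])\cong HH^*(C^*(M)\#G)$ as graded abelian groups.*

*Proof.* That 1 implies 2 is (1.1), and 2 implies 3. Assume 3. Put $d=\dim M$ and let $p$ be a prime not dividing $|G|$.

By Proposition 3.2(a), multiplication by $p$ has the same kernel and cokernel on $\mathbb H_*$ as on $H_*^{\rm pro}$. Derived reduction modulo $p$ is a cone, so it commutes with the limits in (5.1). By the universal coefficient sequence, the spaces
$$H^d(X;R)\quad\text{and}\quad H^d\big(X;\lim_nR/J^n\big),$$
now formed over $k=\mathbb F_p$, have the same dimension.

Since $p\nmid|G|$, Poincaré duality on $M$ gives natural isomorphisms
$$H^j(X;Q)\cong H^j(M;Q)^G\cong H_{d-j}(M;Q)_G\cong H_{d-j}(X;Q).$$
By Lemma 4.4 each $R/J^n$ has finite dimensional total homology, so no $\lim^1$ occurs. The two spaces are therefore
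$$(k\pi)_\pi\quad\text{and}\quad\lim_n\,(k\pi/\mathfrak a^n)_\pi.$$

The first is countable. The second is the limit of a tower of surjections between finite groups, so it is uncountable unless the tower is eventually constant. Hence both spaces are finite, and the surjection $(k\pi)_\pi\to(k\pi/\mathfrak a^n)_\pi$ is bijective for large $n$. Then $\operatorname{tr}(\mathfrak a^n)=0$, and $\mathfrak a^n=0$ as before.

By Lemma 8.2, $N=\pi_1M$ is a finite $p$-group. This holds for all $p\nmid|G|$, so $N$ is trivial. ∎

### 6.3. Cochains on the Borel construction

The introduction of [ABU] considers $HH^*(C^*(X))$ as a candidate for the string topology ring and notes that it fails in some cases. Apply Theorem 5.1 to the presentation $M=X$, $G=1$.

**Corollary 6.3.** *Let $\mathfrak X$ be an orientable closed quotient, and let $k$ be countable or a field. Then $\rho:\mathbb H_{-*}(\mathfrak X)\to HH^*(C^*(X))$ is an isomorphism if and only if $\pi$ is trivial, or is a finite $p$-group with $p$ nilpotent in $k$.*

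### 6.4. Independence of the presentation

Let $k$ be a field and assume $(*)$. We have shown that both action maps
$$\mathcal A\to\operatorname{RHom}_R(V,V),\qquad R\to\operatorname{RHom}_{\mathcal A^{op}}(V,V)$$
are equivalences. Keller [Ke] proved that a bimodule with these two properties identifies the two Hochschild complexes in the homotopy category of $B_\infty$-algebras. Hence all presentations satisfying $(*)$ give the same Gerstenhaber algebra, namely $HH^*(C_*(\Omega X))$. In the example of non-invariance in [ABU, §7], both presentations have $N=\mathbb Z$.

## 7. Failure of the ordinary smash product for infinite groups

One might hope that (1.1) holds unchanged for an infinite discrete group acting freely and cocompactly on a simply connected manifold. It does not.

**Proposition 7.1.** *Let $Y$ be the connected sum of two copies of $S^1\times S^2$, let $M$ be its universal cover, and let $G=\pi_1Y$. For $k=\mathbb F_p$ or $k=\mathbb Z$, the group $HH^*(C^*(M)\#G)$ is uncountable, whereas $H_*(LY^{-TY})$ is countable.*

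*Proof.* The space $LY$ has the homotopy type of a countable CW complex, which gives the second assertion. By reduction modulo $p$, it suffices to prove the first for $k=\mathbb F_p$.

The group $G$ is free on two generators $a,b$. The manifold $M$ is homotopy equivalent to an infinite wedge of $2$-spheres, so $D=H^2(M)$ is uncountable. Put $B=C^*(M)\#G$, and let $\mathcal C$ be the normalized Hochschild complex of $C^*(M)$ with coefficients in $B$. By [ABU, Theorem 2.2], whose proof applies over any field,
$$HH^*(B)\cong H^*(G;\mathcal C),$$
where $G$ acts on $B$ by conjugation.

Filter $\mathcal C$ by word length. This filtration is complete, and its $n$-th quotient has cohomology only in the cohomological degrees $-n$ and $2-n$. Hence $H^j(\mathcal C)=0$ for $j>2$, and $H^2(\mathcal C)=D\otimes kG$. Since $G$ is free,
$$HH^3(B)\cong H^1(G;D\otimes kG)=\frac{(D\otimes kG)^2}{\{((a-1)y,(b-1)y): y\in D\otimes kG\}}.$$

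We claim that $x\mapsto(0,x\otimes a)$ embeds $D$ in this quotient. Suppose that $(a-1)y=0$ and $(b-1)y=x\otimes a$. The support of $y$ in $G$ is finite and invariant under conjugation by $a$, so it consists of powers of $a$. Comparing the coefficients of $bab^{-1}$ in the second equation shows that $a$ is not in this support. Comparing the coefficients of $a$ then gives $x=0$. ∎

By Corollary 6.1, the stable smash product gives the correct ring in this example.

## 8. Appendix

**Lemma 8.1.** *Let $A$ be a dg algebra that is chain homotopy equivalent to a bounded complex of free $k$-modules. Then the Hochschild complex $CH(A,A)$ defined by the bar construction computes the ring $HH^*(A)$.*

This applies to $C^*(M)\#G$ when $M$ is a closed manifold; compare [ABU, Appendix C].

*Proof.* Take a cofibrant replacement $A'\to A$ of dg algebras. It is a quasi-isomorphism of K-projective complexes, hence a chain homotopy equivalence. The multiplicative maps
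$$CH(A',A')\to CH(A',A)\leftarrow CH(A,A)$$
are therefore equivalences on each quotient of the word length filtration. That filtration is complete, so both maps are quasi-isomorphisms. ∎

**Lemma 8.2** (Connell [Co]). *Let $N$ be a normal subgroup of a group $\pi$. The kernel $\mathfrak a$ of $k\pi\to k[\pi/N]$ is nilpotent if and only if $N$ satisfies $(*)$.*

*Proof.* Let $\mathfrak n$ be the augmentation ideal of $kN$. Since $\mathfrak a^n=\mathfrak n^n\,k\pi$, it suffices to consider $\mathfrak n$, and we may assume $N\ne1$.

If $\mathfrak n$ is nilpotent, its last nonzero power consists of elements fixed by left translation, so $N$ is finite. Let $g\in N$ have prime order $p$, and put $\nu=1+g+\dots+g^{p-1}$. Then $p-\nu\in\mathfrak n$ is nilpotent. So $p$ is nilpotent in $k\langle g\rangle/(\nu)$, which is free of rank $p-1$ over $k$. Thus $p$ is nilpotent in $k$, and at most one prime has this property.

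Conversely, for a finite $p$-group the augmentation ideal of $\mathbb F_pN$ is nilpotent. Hence a power of $\mathfrak n$ lies in $p\,kN$. ∎

**Lemma 8.3** (compare Gray [Gr]). *Let $k$ be countable or a field. A tower $(T_n)$ of countably generated $k$-modules with $\lim T_n=\lim^1T_n=0$ is pro-zero.*

*Proof.* Fix $n$ and let $F_m\subset T_n$ be the image of $T_m$. The tower $(F_m)$ is a quotient of $(T_m)$, so $\lim^1F_m=0$. Hence $T_n\to\lim_mT_n/F_m$ is onto. The target is in bijection with $\prod_mF_m/F_{m+1}$, linearly if $k$ is a field. If infinitely many factors were nonzero, this product would be uncountable, and of uncountable dimension if $k$ is a field. So the $F_m$ stabilize. The stable images form a tower of surjections with limit zero, and therefore they vanish. ∎
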